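\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amscd}

\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{dfn}{Definition}

\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}

\def\Im{{\rm Im\, }}
\def\Re{{\rm Re\, }}

\title{Independence of toric cycles and of Mellin transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Laurent polynomial $f$ in $n$ variables comes with two families of cycles that avoid its zero locus $Z_f$. There is a compact torus over each component of the complement of the amoeba, and a rotated orthant over each component of the complement of the closed coamoeba. We prove that the tori are always homologically independent in $\C_*^n\setminus Z_f$, and that they even form part of a basis of the integral homology. This settles a conjecture going back to Forsberg, Passare and Tsikh. We also prove that the Mellin transforms of $1/f$ over the orthants are linearly independent $A$-hypergeometric functions for every parameter outside the polar hyperplanes, resonant or not. The corresponding result for Euler--Mellin integrals solves the independence problem studied by Berkesch, Forsg{\aa}rd and Passare. Both statements are deduced from theorems on uniform approximation by rational functions with poles only on $Z_f$.
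\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $f$ be a Laurent polynomial in $n$ variables. There are two natural ways of integrating $1/f$ against a monomial $z^s$. One may fix the moduli of the variables, or one may fix their arguments:
\begin{equation}\label{two}
c^x(s)=\frac1{(2\pi i)^n}\int_{|z_j|=e^{x_j}}\frac{z^s}{f(z)}\frac{dz}{z}\,,\qquad
M^\theta(s)=\int_{\arg z_j=\theta_j}\frac{z^s}{f(z)}\frac{dz}{z}\,.
\end{equation}
In the first integral $s$ is an integer vector, and the result is a coefficient of one of the Laurent expansions of $1/f$. The second integral is the directional Mellin transform of Nilsson and Passare \cite{NP}. By Cauchy's theorem, neither integral changes when $x$ or $\theta$ is moved, as long as the cycle stays away from the zeros of $f$. This paper is about the question whether there are any further relations.

\smallskip
In one variable the answer is easy. Let $f$ be a polynomial with simple non-zero roots $w_1,\ldots,w_d$. The difference of two circles centered at the origin is homologous to a sum of small loops, one around each root lying between them. Circles that are separated from each other by roots are therefore independent in the homology of $\C\setminus\{0,w_1,\ldots,w_d\}$. For two rays one has in the same way
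$$M^{\theta}(s)-M^{\theta'}(s)=2\pi i\sum_{\theta<\arg w_j<\theta'}\frac{w_j^{s-1}}{f'(w_j)}\,,$$
and different sectors contribute different exponential functions of $s$.

\smallskip
This reasoning depends on dividing up the zeros of $f$ among the gaps between the cycles. In several variables the zero locus is usually connected, and there is no such division. In simple cases one can still find a substitute.

\bigskip
\noindent\textbf{Example 1.} Let $f=a+p(z)$, where $p(z)=z_1+z_2+1/(z_1z_2)$ and $a>0$, and put $\omega=e^{2\pi i/3}$. For $k=0,1,2$ we may integrate in the direction $\theta=(2\pi k/3,2\pi k/3)$, and we get
$$M^\theta(s)=e^{2\pi ik(s_1+s_2)/3}\int_0^\infty\!\!\!\int_0^\infty\frac{z_1^{s_1}z_2^{s_2}}{a+\omega^kp(z)}\frac{dz_1dz_2}{z_1z_2}\,.$$
Fix a small real vector $s$. As a function of $a$, the integral is the Cauchy transform of a positive measure on the ray $-\omega^k[3,\infty)$. The three rays are disjoint, so the three Mellin transforms are linearly independent functions of $a$.

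\bigskip
We shall prove that independence holds in general. For the tori in (\ref{two}), known as toric cycles, our result (Theorem~\ref{toric}) is that cycles lying over different components of the amoeba complement are homologically independent in the complement of the zero locus. No assumption whatsoever is made on $f$. This statement is a conjecture that goes back to Forsberg, Passare and Tsikh \cite{FPT}, and it is formulated explicitly in \cite{LP}. It was known for the cycles that correspond to vertices of the Newton polytope, by Mkrtchian and Yuzhakov \cite{MY}, for suitably placed hyperplane arrangements \cite{FPT}, and for plane curves whose amoebas have maximal area, by Lushin and Pochekutov \cite{LP}.

\smallskip
As for the Mellin transforms, it was shown in \cite{NP} that they are $A$-hypergeometric functions of the coefficients of $f$, one for each component of the coamoeba complement. To use them for describing the solution space one has to know that they are linearly independent. This problem was taken up by Berkesch, Forsg{\aa}rd and Passare \cite{BFP}, for the wider class of Euler--Mellin integrals. They obtained independence for special configurations $A$ and generic parameters. By comparison with the Mellin--Barnes integrals of \cite{N} and \cite{B}, they also obtained it for the components that come from the so called lopsided coamoeba, when the parameter is totally non-resonant. The case $n=1$ is studied further in \cite{BFM}. We prove independence for all components, in all dimensions, and for every $s$ outside the polar hyperplanes (Theorem~\ref{hyper}). When the zero locus is smooth, we show moreover that the Mellin transforms of one fixed function $1/f$ satisfy no linear relation with periodic coefficients (Theorem~\ref{fixed}). Somewhat surprisingly, a single node on the zero locus can give rise to such a relation.

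\smallskip
The source of all these results is an approximation property. Functions prescribed separately on the different cycles can be approximated simultaneously by a single rational function $g/f^k$ (Theorems~\ref{runge} and \ref{orthant}). The reason is that the cycles are orbits of a connected group, and this group moves the zero locus around without ever letting it touch them. One can then argue as in Runge's classical method of pushing poles.
\bigskip

\section{(Co)amoebas and an algebra of rational functions}

\noindent We write $\C_*=\C\setminus\{0\}$ and
$$f(z)=\sum_{\alpha\in A}a_\alpha z^\alpha\,,$$
where $A$ is a finite subset of $\Z^n$. Some coefficients may vanish, but not those at the vertices of the convex hull of $A$. This convex hull is thus the Newton polytope $\Delta_f$. We say that $A$ \emph{generates the lattice} if the differences of its elements generate the group $\Z^n$. The zero locus of $f$ in $\C_*^n$ is denoted by $Z_f$, and its complement by
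$$U_f=\C_*^n\setminus Z_f\,.$$
The amoeba is the set $\mathcal A_f=\Log(Z_f)$, and the coamoeba is the set $\mathcal A'_f=\Arg(Z_f)$. Here $\Log$ and $\Arg$ send $z=e^{x+i\theta}$ to $x$ and to $\theta$ respectively. We regard the coamoeba as a $2\pi\Z^n$-periodic subset of $\R^n$.

\smallskip
About amoebas we need the following facts from \cite{FPT}. The open set $\R^n\setminus\mathcal A_f$ has finitely many components, and they are convex. The \emph{order} $\nu(E)$ of a component $E$ is the vector with coordinates
\begin{equation}\label{order}
\nu_j(E)=\frac1{(2\pi i)^n}\int_{\Log^{-1}(x)}\frac{z_j\,\partial_jf(z)}{f(z)}\frac{dz}{z}\,,\qquad x\in E\,.
\end{equation}
It is a lattice point of $\Delta_f$ that does not depend on $x$, and different components have different orders. The \emph{toric cycle} $T_E$ is the torus $\Log^{-1}(x)$, with $x\in E$ and with its standard orientation. Its class in $H_n(U_f,\Z)$ depends only on $E$.

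\smallskip
About coamoebas we need Theorems~1--3 of \cite{NP}. Suppose that $\Delta_f$ has dimension $n$ and that $\theta\notin\overline{\mathcal A'_f}$. Then for no face $\Gamma$ of $\Delta_f$, including $\Delta_f$ itself, does the truncation $f_\Gamma=\sum_{\alpha\in\Gamma}a_\alpha z^\alpha$ have a zero on the orthant $\Arg^{-1}(\theta)$. The integral
$$M^\theta(s)=\int_{\R^n}\frac{e^{\langle s,x+i\theta\rangle}}{f(e^{x+i\theta})}\,dx$$
converges for $\Re s$ in the interior of $\Delta_f$, and it depends only on the component of $\R^n\setminus\overline{\mathcal A'_f}$ that contains $\theta$. If the facet inequalities of $\Delta_f$ are written $\langle\mu_k,\sigma\rangle\ge\kappa_k$, with primitive vectors $\mu_k\in\Z^n$, then $M^\theta$ is the product of an entire function and $\prod_k\Gamma(\langle\mu_k,s\rangle-\kappa_k)$. The poles of these gamma factors are the \emph{polar hyperplanes}.

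\smallskip
Adding a vector $2\pi\beta\in2\pi\Z^n$ to $\theta$ merely multiplies $M^\theta$ by $e^{2\pi i\langle\beta,s\rangle}$. We therefore call points $\theta_1,\ldots,\theta_m$ of $\R^n\setminus\overline{\mathcal A'_f}$ \emph{separated} if, for $j\ne k$, the component containing $\theta_k$ does not meet $\theta_j+2\pi\Z^n$.

\smallskip
The non-vanishing of the truncations will be used in the form of an estimate
\begin{equation}\label{lower}
\bigl|f(e^{x+i\theta})\bigr|\ge c\,\max_{\alpha\in A}e^{\langle\alpha,x\rangle}\,,\qquad x\in\R^n\,,
\end{equation}
with $c>0$. To obtain it, suppose that $|f(e^{x+i\theta})|$ divided by the maximum tends to zero along a sequence of points $x$. After passing to a subsequence, the vector $(e^{\langle\alpha,x\rangle})_{\alpha\in A}$ divided by its largest entry converges to a non-negative point of the projective toric variety defined by $A$. By the orbit decomposition of this variety \cite[Chapter~5]{GKZ}, the limit vanishes outside some face $\Gamma$, and on $\Gamma$ it is proportional to $(e^{\langle\alpha,y\rangle})$ for some $y\in\R^n$. Then $f_\Gamma(e^{y+i\theta})=0$, which is impossible. Observe that (\ref{lower}) persists, with $c/2$ in place of $c$, under small changes of $\theta$ and of the coefficients.

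\smallskip
We now introduce the main object of the paper.

\begin{dfn}
Let $X$ be a subset of $U_f$ on which the rational functions
$$r_\alpha(z)=\frac{z^\alpha}{f(z)}\,,\qquad\alpha\in A\,,$$
are bounded. We denote by $\B(X)$ the algebra of all functions on $X$ that are uniform limits of polynomials in the $r_\alpha$.
\end{dfn}

Any compact subset of $U_f$ is allowed here, and by (\ref{lower}) so is any finite union of orthants $\Arg^{-1}(\theta)$ with $\theta\notin\overline{\mathcal A'_f}$. The hypersurface $Z_f$ has in general no symmetries. The algebra $\B(X)$ nevertheless inherits the symmetries of $X$.

\begin{pro}\label{inv}
Let $G$ be a connected subgroup of $\C_*^n$ which maps $X$ to itself. If $h\in\B(X)$ and $\zeta\in G$, then the function $z\mapsto h(\zeta z)$ belongs to $\B(X)$, and it depends continuously on $\zeta$ in the supremum norm.
\end{pro}

\begin{proof}
The function
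$$g_\zeta(z)=\frac{f(\zeta z)}{f(z)}=\sum_{\alpha\in A}a_\alpha\zeta^\alpha r_\alpha(z)$$
lies in $\B(X)$ and depends continuously on $\zeta$. Its reciprocal equals $g_{1/\zeta}(\zeta z)$, so it is bounded on $X$. Hence $\zeta\mapsto1/g_\zeta$ is a continuous map from $G$ to the Banach algebra of bounded functions on $X$, and the set
$$G_0=\{\,\zeta\in G\,;\ 1/g_\zeta\in\B(X)\,\}$$
is closed. It is also open, since for $\zeta\in G_0$ and $\zeta'$ near $\zeta$ the series
$$\frac1{g_{\zeta'}}=\frac1{g_\zeta}\sum_{k\ge0}\Bigl(1-\frac{g_{\zeta'}}{g_\zeta}\Bigr)^k$$
converges uniformly. As $G_0$ contains the identity, we have $G_0=G$. The formula $r_\alpha(\zeta z)=\zeta^\alpha r_\alpha(z)/g_\zeta(z)$ now gives both assertions for $h=r_\alpha$. They extend to polynomials in the $r_\alpha$, and then to uniform limits, because the substitution $z\mapsto\zeta z$ preserves the norm.
\end{proof}

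\noindent{\bf Remark.}\ The open and closed argument just given is classical. In function theory it appears as Oka's description of hulls by continuous families of hypersurfaces, see \cite{S}. What matters for us is the choice of the family $\zeta Z_f$, which makes harmonic analysis on $G$ available.
\bigskip

\section{Toric cycles}

\noindent In this section $G$ is the compact torus $|\zeta_1|=\ldots=|\zeta_n|=1$. The largest subset of $U_f$ that is invariant under $G$ is
$$\Omega_f=\Log^{-1}(\R^n\setminus\mathcal A_f)\,.$$
Its components are the domains of convergence of the Laurent expansions of $1/f$.

\begin{thm}\label{runge}
Every holomorphic function on $\Omega_f$ is a limit, uniformly on compact sets, of functions $g/f^k$, where $g$ is a Laurent polynomial and $k\ge0$. In particular, $\Omega_f$ is a Runge open subset of $U_f$.
\end{thm}

\noindent The mechanism is visible already in the simplest case.

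\bigskip
\noindent\textbf{Example 2.} For $f=z-1$ the set $\Omega_f$ consists of the punctured unit disk and the exterior of the unit circle. Averaging the logarithmic derivative $z/(z-1)$ over the $q$-th roots of unity, we get
$$\frac1q\sum_{\zeta^q=1}\frac{\zeta z}{\zeta z-1}=\frac{z^q}{z^q-1}\,,$$
and this tends to $0$ inside the circle and to $1$ outside it. The average has poles at all the $q$-th roots of unity. But they can be pushed along the unit circle to the point $z=1$, at the price of raising the order of the pole.

\begin{proof}[Proof of Theorem~\ref{runge}]
Any compact subset of $\Omega_f$ is contained in a set $X=\Log^{-1}(K)$, with $K$ compact in $\R^n\setminus\mathcal A_f$. The function
$$h_j=\frac{z_j\,\partial_jf}{f}=\sum_{\alpha\in A}\alpha_ja_\alpha r_\alpha$$
belongs to $\B(X)$. By Proposition~\ref{inv}, so does its average $\int_Gh_j(\zeta z)\,d\zeta$ with respect to normalized Haar measure, for this is a uniform limit of Riemann sums. According to (\ref{order}), the average is equal to the constant $\nu_j(E)$ on $X\cap\Log^{-1}(E)$.

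Since the orders are distinct, there is for each $E$ a polynomial in $n$ variables which is $1$ at $\nu(E)$ and $0$ at the orders of the other components. Substituting the $n$ averages into this polynomial, we find that
\begin{equation}\label{idem}
e_E\in\B(X)\,,
\end{equation}
where $e_E$ is the function that equals $1$ on $\Log^{-1}(E)$ and $0$ on the rest of $\Omega_f$.

Now let $h$ be holomorphic on $\Omega_f$. On each Reinhardt domain $\Log^{-1}(E)$ it has a Laurent expansion, so on $X\cap\Log^{-1}(E)$ it can be approximated by a Laurent polynomial $g_E$. Then $\sum_Ee_Eg_E$ approximates $h$ on $X$. By (\ref{idem}) this sum is in turn a uniform limit on $X$ of functions $g/f^k$.
\end{proof}

The conjecture on toric cycles follows at once.

\begin{thm}\label{toric}
Let $f$ be any non-zero Laurent polynomial. The toric cycles $T_E$, with $E$ running through the components of $\R^n\setminus\mathcal A_f$, are linearly independent in $H_n(U_f,\C)$. Moreover, they form part of a basis of the free abelian group $H_n(U_f,\Z)$.
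\end{thm}

\begin{proof}
By Theorem~\ref{runge} there are rational functions $R_E$, regular on $U_f$, which are as close as we please to $e_E$ on the union of the tori. The forms $R_E\,dz/z$ are closed on $U_f$, and their period matrix
$$\biggl(\frac1{(2\pi i)^n}\int_{T_{E'}}R_E\,\frac{dz}{z}\biggr)_{E,E'}$$
is close to the identity matrix, hence invertible. This proves the first assertion.

For the second one we use a theorem of Andreotti and Narasimhan \cite{AN}: if $\Omega$ is a Stein open set which is Runge in an $n$-dimensional Stein manifold $U$, then $H_j(U,\Omega;\Z)$ vanishes for $j>n$ and is torsion free for $j=n$. The components $E$ are convex, so $\Omega_f$ is Stein, and $H_n(\Omega_f,\Z)$ is freely generated by the $T_E$. The exact sequence
$$0\longrightarrow H_n(\Omega_f,\Z)\longrightarrow H_n(U_f,\Z)\longrightarrow H_n(U_f,\Omega_f;\Z)$$
shows that the quotient of $H_n(U_f,\Z)$ by the span of the toric cycles is torsion free. It is finitely generated, since $U_f$ is an algebraic variety. It is therefore free, and the assertion follows.
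\end{proof}

\noindent{\bf Remark.}\ If the Riemann sums in the proof of Theorem~\ref{runge} are taken over roots of unity, they become, up to a constant factor, logarithmic derivatives of the cyclic resultants $\prod_\zeta f(\zeta z)$. These are the polynomials that Purbhoo \cite{P} used for approximating amoebas.
\bigskip

\section{Approximation on orthants}

\noindent We pass to the group $G=\R_+^n$, whose orbits are the orthants $\Arg^{-1}(\theta)$. The averaging argument is of no use here. In fact, the closures of the orthants in a toric compactification all pass through the fixed points of the torus action, so $\B(X)$ contains no analogue of the functions $e_E$. Instead we shall separate the orthants on the Fourier side.

\begin{thm}\label{orthant}
Assume that $A$ generates the lattice. Let $\theta_1,\ldots,\theta_m$ be separated points of $\R^n\setminus\overline{\mathcal A'_f}$, and let $X$ be the union of the orthants $\Arg^{-1}(\theta_j)$. Then every continuous function on $X$ that vanishes at infinity is a uniform limit of polynomials in the functions $z^\alpha/f$, $\alpha\in A$. Consequently, a finite complex measure on $X$ which annihilates all such polynomials is zero.
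\end{thm}

\begin{proof}
We identify a function $h$ on $X$ with the vector valued function $(h_1,\ldots,h_m)$ on $\R^n$ given by $h_j(x)=h(e^{x+i\theta_j})$. Vectors in $\C^m$ are multiplied coordinatewise, and a vector is called invertible if none of its coordinates is zero. Let $\mathcal I$ be the ideal of integrable functions in $\B(X)$. By Proposition~\ref{inv} it is invariant under translations in $x$. Its elements are uniformly continuous, by the same proposition, so they vanish at infinity. For $\xi\in\R^n$ we consider the linear subspace
$$V(\xi)=\bigl\{\,\hat h(\xi)\,;\ h\in\mathcal I\,\bigr\}\subset\C^m\,,\qquad \hat h(\xi)=\int_{\R^n}h(x)\,e^{-i\langle x,\xi\rangle}dx\,.$$
The main point is to prove that $V(\xi)=\C^m$ for every $\xi$.

\smallskip
We first show that
\begin{equation}\label{mult}
V(\xi)\,V(\eta)\subset V(\xi+\eta)\,,\qquad\xi,\eta\in\R^n\,.
\end{equation}
Take $g,h\in\mathcal I$ and $\tau\in\R^n$. For every $y\in\R^n$ the function $g(x)h(x+y)$ lies in $\mathcal I$. Both factors are square integrable, so the Fourier transform of the product at $\tau$ is
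$$\frac1{(2\pi)^n}\int_{\R^n}\hat g(\tau-\eta)\,\hat h(\eta)\,e^{i\langle y,\eta\rangle}d\eta\,.$$
Let $\ell$ be a linear form vanishing on $V(\tau)$. Then the continuous integrable function $\eta\mapsto\ell\bigl(\hat g(\tau-\eta)\hat h(\eta)\bigr)$ has Fourier transform zero, and hence it vanishes identically. This proves (\ref{mult}).

\smallskip
Next we exhibit some elements of $\mathcal I$. Put $\rho=\prod_{\alpha\in A}r_\alpha$. Since $A$ is not contained in a hyperplane, (\ref{lower}) gives
$$\bigl|\rho(e^{x+i\theta})\bigr|\le C\exp\Bigl(\min_{\alpha\in A}\langle\alpha,x\rangle-\max_{\alpha\in A}\langle\alpha,x\rangle\Bigr)\le Ce^{-\delta|x|}$$
for some $\delta>0$, uniformly for $\theta$ near any of the $\theta_j$. The products $\rho\,r_\alpha$ satisfy an estimate of the same kind. If $h$ is $\rho$ or one of the $\rho\,r_\alpha$, it follows that $h\in\mathcal I$ and that $\hat h$ is real analytic. By shifting the domain of integration in the imaginary direction we also get, for some $\varepsilon>0$,
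\begin{equation}\label{decay}
|\hat h_j(\xi)|\le Ce^{-\varepsilon|\xi|}\,,\qquad j=1,\ldots,m\,.
\end{equation}
None of the analytic functions $\hat\rho_j$ is identically zero, so $\hat\rho(\xi)$ is invertible for $\xi$ in a dense open set. Every point of $\R^n$ is the sum of two points from this set. By (\ref{mult}), every space $V(\xi)$ therefore contains an invertible vector.

\smallskip
Again by (\ref{mult}), the space $V(0)$ is a subalgebra of $\C^m$. It contains an invertible vector, and hence the unit. Suppose that $V(0)\ne\C^m$. Then there are two indices $j\ne k$ such that $v_j=v_k$ for all $v\in V(0)$. Multiplying $V(\xi)$ by an invertible vector from $V(-\xi)$, we see that there is a unique number $\chi(\xi)\ne0$ with
$$v_j=\chi(\xi)\,v_k\qquad\text{for all }v\in V(\xi)\,.$$
The function $\chi$ is continuous, being locally a quotient $\hat h_j/\hat h_k$, and (\ref{mult}) shows that $\chi(\xi+\eta)=\chi(\xi)\chi(\eta)$. So there is a vector $\lambda\in\C^n$ such that
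\begin{equation}\label{shift}
\hat h_j(\xi)=e^{i\langle\lambda,\xi\rangle}\,\hat h_k(\xi)\qquad\text{for all }h\in\mathcal I\,.
\end{equation}

We claim that this contradicts the separation of $\theta_j$ and $\theta_k$. Let $h$ be $\rho$ or one of the $\rho\,r_\alpha$, put $q=\Im\lambda$, and consider
$$H(w)=\frac1{(2\pi)^n}\int_{\R^n}\hat h_k(\xi)\,e^{i\langle w,\xi\rangle}d\xi\,.$$
By (\ref{decay}) and (\ref{shift}), the inequality $|\hat h_k(\xi)|\,e^{-u\langle q,\xi\rangle}\le Ce^{-\varepsilon|\xi|}$ holds for $u=0$ and for $u=1$, and hence for $0\le u\le1$. Thus $H$ is holomorphic in the tube $\R^n+iW$, where $W$ is the open $\varepsilon$-neighborhood of the segment $[0,q]$. Fourier inversion gives
\begin{equation}\label{ends}
H(x)=h(e^{x+i\theta_k})\qquad\text{and}\qquad H(x+\lambda)=h(e^{x+i\theta_j})\,,\qquad x\in\R^n\,.
\end{equation}
By the first of these identities, the meromorphic function $h(e^{w+i\theta_k})$ coincides with $H(w)$ in the whole tube, so it has no poles there. Now $\rho$ is a monomial divided by a power of $f$. Taking $h=\rho$, we conclude that the connected open set $\theta_k+W$ is disjoint from the coamoeba, and therefore from its closure. Hence $\theta_k+q$ lies in the same component as $\theta_k$.

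The second identity in (\ref{ends}) now reads $h(e^{x+\lambda+i\theta_k})=h(e^{x+i\theta_j})$. We apply it to $\rho\,r_\alpha$ and to $\rho\,r_{\alpha'}$ and divide, obtaining
$$e^{\langle\alpha-\alpha',\,\lambda+i\theta_k-i\theta_j\rangle}=1\,,\qquad\alpha,\alpha'\in A\,.$$
Since $A$ generates the lattice, $\lambda+i\theta_k-i\theta_j\in2\pi i\,\Z^n$. In particular $\theta_k+q\in\theta_j+2\pi\Z^n$, and this is the desired contradiction.

\smallskip
We have shown that $V(0)=\C^m$. Multiplying by an invertible vector of $V(\xi)$, we get $V(\xi)=\C^m$ for all $\xi$. Finally, let $\mu=(\mu_1,\ldots,\mu_m)$ be a finite measure on $X$ that annihilates $\mathcal I$. For $h\in\mathcal I$ and all $y\in\R^n$ we then have $\sum_j\int h_j(x+y)\,d\mu_j(x)=0$. Taking the Fourier transform in $y$ gives
$$\sum_{j=1}^m\hat h_j(\xi)\,\hat\mu_j(-\xi)=0\,.$$
Here $\hat h(\xi)$ is an arbitrary vector of $\C^m$, so $\hat\mu=0$ and $\mu=0$. By the Hahn--Banach theorem, $\mathcal I$ is dense in the space of continuous functions on $X$ vanishing at infinity. This space is therefore contained in $\B(X)$.
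\end{proof}

\noindent{\bf Remark.}\ The separation hypothesis is necessary. If two distinct orthants lie over the same component, then the measure which equals $\rho\,dx$ on one of them and $-\rho\,dx$ on the other annihilates $\B(X)$. We also point out that the relation (\ref{mult}) is a vector valued version of a familiar property of translation invariant function algebras, namely that their spectra are semigroups, compare \cite{dLM}.
\bigskip

\section{Plane curves and smooth hypersurfaces}

\noindent We give two applications in which the polynomial $f$ is kept fixed. The order map bounds the number of components of the amoeba complement by the number of lattice points in $\Delta_f$, but this bound takes no account of the singularities of $Z_f$. For curves, Theorem~\ref{toric} yields a bound that does.

\begin{pro}\label{curve}
Let $n=2$. Suppose that the normalization of the curve $Z_f$ has $c$ connected components, with genera adding up to $g$ and with $e$ punctures in all. Let $b_p$ be the number of branches of $Z_f$ at a point $p$. Then the number of components of $\R^2\setminus\mathcal A_f$ is at most
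$$1+g+e-c+\sum_{p\in Z_f}(b_p-1)\,.$$
\end{pro}

\begin{proof}
Call the number of components $m$. We use cohomology with compact supports and rational coefficients. The proper map $\Log$ gives a commutative square
$$\begin{CD}
H^1_c(\mathcal A_f)@>>>H^2_c(\R^2\setminus\mathcal A_f)\\
@VVV@VVV\\
H^1_c(Z_f)@>>>H^2_c(U_f)
\end{CD}$$
whose horizontal arrows are coboundary maps. The exact sequence of the pair $(\R^2,\mathcal A_f)$ shows that the top arrow is injective, that $H^1_c(\mathcal A_f)$ has dimension $m-1$, and that $H^2_c(\mathcal A_f)=0$. The right arrow sends the generator of $H^2_c(E)$ to the Poincar\'e dual of $T_E$, so it is injective by Theorem~\ref{toric}. The image of the left arrow is therefore a subspace of dimension $m-1$, and the cup product vanishes on it.

The one point compactification of $Z_f$ is obtained from the compactified normalization $S$ by identifying finitely many points. Hence $H^1_c(Z_f)$ has dimension $d=2g+e-c+\sum(b_p-1)$, and it maps onto $H^1(S)$. The skew form given by the cup product and the fundamental class of $S$ thus has rank $2g$ on $H^1_c(Z_f)$. An isotropic subspace has dimension at most $d-g$, so $m-1\le d-g$.
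\end{proof}

For a generic curve with a given two-dimensional Newton polygon the bound is $g+e$, which is the number of lattice points. For an irreducible rational curve whose singularities are all unibranch it is just the number of punctures, no matter how many interior lattice points the polygon has.

\smallskip
Our second application concerns the integrals (\ref{two}) themselves, regarded as functions of $s$. Here only the first power of $f$ occurs in the denominator.

\begin{thm}\label{fixed}
Assume that $f$ and its first partial derivatives have no common zero in $\C_*^n$. Then the Laurent expansions of $1/f$ associated with the components of $\R^n\setminus\mathcal A_f$ are linearly independent formal series. If $\Delta_f$ has dimension $n$ and $\theta_1,\ldots,\theta_m$ are separated, then the Mellin transforms $M^{\theta_1},\ldots,M^{\theta_m}$ are linearly independent over the field of $\Z^n$-periodic meromorphic functions of $s$.
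\end{thm}

\begin{proof}
By the Nullstellensatz there are Laurent polynomials $g_0,\ldots,g_n$ with
$$1=g_0f+\sum_{l=1}^ng_l\,z_l\partial_lf\,.$$
Let $M_k(s)$ denote either of the integrals (\ref{two}) with $f^k$ in place of $f$. For a torus it is a function on $\Z^n$. For an orthant we take its meromorphic continuation, whose poles lie on hyperplanes where one of the facet normals of $\Delta_f$ has an integer scalar product with $s$. Let Laurent polynomials act on functions of $s$ by the rule $(z^\beta\cdot M)(s)=M(s+\beta)$. For $k\ge1$ we have $f\cdot M_{k+1}=M_k$, and integration by parts gives $(z_l\partial_lf)\cdot M_{k+1}=s_lM_k/k$. It follows that
\begin{equation}\label{red}
M_{k+1}=g_0\cdot M_k+\frac1k\sum_{l=1}^ng_l\cdot(s_lM_k)\,,
\end{equation}
and this formula is the same for all the cycles.

Suppose that the Laurent expansions of $1/f$ satisfy a linear relation with coefficients $c_E$. By (\ref{red}) and induction, the cycle $\sum c_ET_E$ annihilates every form $z^\beta f^{-k}dz/z$. Theorem~\ref{runge} then shows that all $c_E$ vanish.

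Suppose next that $\sum c_j(s)M^{\theta_j}(s)=0$, with periodic meromorphic coefficients that are not all zero. Fix a point $s$ outside the hyperplanes just mentioned, at which the $c_j$ are holomorphic and do not all vanish. By periodicity and (\ref{red}),
$$\sum_{j=1}^mc_j(s)\,M^{\theta_j}_k(s+\beta)=0\qquad\text{for all }k\ge1\text{ and }\beta\in\Z^n\,.$$
Choose $k$ so large that $A'=k\Delta_f\cap\Z^n$ generates the lattice and that $\Re s+\beta$ is interior to $k\Delta_f$ for some $\beta\in\Z^n$. The measure which equals $c_j(s)\,z^{s+\beta}f^{-k}dx$ on the $j$-th orthant is finite and non-zero, and it annihilates all polynomials in the functions $z^\alpha/f^k$, $\alpha\in A'$. This contradicts Theorem~\ref{orthant}, applied to $f^k$ and $A'$.
\end{proof}

We do not know whether smoothness is needed for the statement about Laurent series. For the Mellin transforms it cannot simply be dropped.

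\bigskip
\noindent\textbf{Example 3.} Let $f=p-5$, where $p=z_1+z_2+z_3+z_4+1/(z_1z_2z_3z_4)$. The only singularity of $Z_f$ is a node at $(1,1,1,1)$. Put $\theta_k=(2\pi k/5)(1,1,1,1)$ for $k=1,\ldots,4$. If $\Arg z$ is near $\theta_k$, all five terms of $p$ have arguments near $2\pi k/5$, so $\theta_k\notin\overline{\mathcal A'_f}$. These four points are separated, for as in Example~1 the integrals become linearly independent when the constant term is allowed to vary. We claim that nevertheless
\begin{equation}\label{rel}
\sum_{k=1}^4(-1)^k\,\epsilon_k(s)\,M^{\theta_k}(s)=0\,,
\end{equation}
where $\epsilon_k(s)$ is the $k$-th elementary symmetric function of the five numbers $1$, $e^{-2\pi is_1},\ldots,e^{-2\pi is_4}$.

It is enough to verify this for small $s$. Write $\bar s=(s_1+\ldots+s_4)/5$ and $\sigma_j=s_j-\bar s$ for $j=1,\ldots,5$, with $s_5=0$, so that $\sum\sigma_j=0$. Consider
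$$J(\varphi)=\int_{\R_+^4}\frac{5e^{i\varphi}\,z^s}{p(z)+5e^{i\varphi}}\frac{dz}{z}\,.$$
On $\R^4_+$ we have $|p+5e^{i\varphi}|\ge p-5$, and $1/(p-5)$ is locally integrable in four variables. So $J$ is continuous on $[-\pi,\pi]$, and $J(\pi)=J(-\pi)$. With $\varphi_k=\pi-2\pi k/5$ we have
$$M^{\theta_k}(s)=-\tfrac15\,e^{2\pi ik\bar s}J(\varphi_k)\,,\qquad k=1,\ldots,4\,.$$
Writing $\Gamma(y)p^{-y}$ as the integral of $u^{y-1}e^{-up}$ over $u>0$, one finds that the Mellin transform of $p^{-y}$ is $\prod_j\Gamma(y/5+\sigma_j)/(5\,\Gamma(y))$. Together with the Mellin--Barnes integral for $1/(1+w)$ this gives
$$J(\varphi)=\frac1{10\pi i}\int_{\Re y=1/2}5^y\,e^{i\varphi y}\,\Gamma(1-y)\prod_{j=1}^5\Gamma(y/5+\sigma_j)\,dy\,.$$
By Stirling's formula the integrand is $O(|y|^{-2})$ uniformly for $|\varphi|\le\pi$, so the formula holds also at the end points. We now use the expansion
$$\prod_{j=1}^52i\sin\pi(y/5+\sigma_j)=\sum_{k=0}^5(-1)^k\,\epsilon_k(s)\,e^{2\pi ik\bar s}\,e^{i\varphi_ky}$$
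and the reflection formula. They show that $\sum_{k=0}^5(-1)^k\epsilon_k(s)\,e^{2\pi ik\bar s}J(\varphi_k)$ is a constant multiple of
$$\int_{\Re y=1/2}\frac{5^y\,\Gamma(1-y)}{\prod_j\Gamma(1-y/5-\sigma_j)}\,dy\,.$$
This integrand is holomorphic and $O(|y|^{-2})$ in the half plane $\Re y\le1/2$, so the integral is zero. The terms with $k=0$ and $k=5$ are $J(\pi)$ and $-J(-\pi)$. They cancel, and (\ref{rel}) remains.
\bigskip

\section{Hypergeometric functions}

\noindent Relations such as (\ref{rel}) disappear as soon as the coefficients are allowed to vary. We prove this directly for the Euler--Mellin integrals of \cite{BFP}.

\smallskip
Let $f=f_1\cdots f_p$, where $f_l=\sum_{\alpha\in A_l}a_{l,\alpha}z^\alpha$ is a Laurent polynomial as in Section~2, and let $A$ be the Minkowski sum $A_1+\ldots+A_p$. We assume that $A$ generates the lattice. For $\theta\notin\overline{\mathcal A'_f}$ put
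\begin{equation}\label{em}
M^\theta(a,s,t)=\int_{\Arg^{-1}(\theta)}\frac{z^s}{f_1(z)^{t_1}\cdots f_p(z)^{t_p}}\frac{dz}{z}\,,
\end{equation}
with any choice of branches of the logarithms. Here the coefficient vector $a$ ranges over a small neighborhood of its given value. To each facet of $\Delta_f$, with primitive inward normal $\mu_k$, we attach the linear form
$$L_k(s,t)=\langle\mu_k,s\rangle-\sum_{l=1}^pt_l\,\min_{\alpha\in A_l}\langle\mu_k,\alpha\rangle\,.$$
The following is proved in \cite{BFP}. The integral (\ref{em}) converges absolutely when all $t_l$ and all $L_k(s,t)$ have positive real parts. After division by $\prod_k\Gamma(L_k(s,t))$ it extends to a function which is entire in $(s,t)$ and holomorphic in $a$. As a function of $a$ it solves the hypergeometric system attached to the Cayley configuration of $A_1,\ldots,A_p$, with homogeneity parameter $-(t,s)$. The Mellin transforms of \cite{NP} are the case $p=1$, $t=1$.

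\begin{thm}\label{hyper}
Let $\theta_1,\ldots,\theta_m$ be separated points of $\R^n\setminus\overline{\mathcal A'_f}$. Let $(s,t)\in\C^n\times\C^p$ be any parameter such that none of the numbers $t_l$ and $L_k(s,t)$ belongs to $\{0,-1,-2,\ldots\}$. Then the germs
$$a\mapsto M^{\theta_j}(a,s,t)\,,\qquad j=1,\ldots,m\,,$$
are linearly independent over $\C$. In particular, the Mellin transforms of $1/f$ are linearly independent $A$-hypergeometric functions for every $s$ outside the polar hyperplanes.
\end{thm}

\begin{proof}
Differentiation under the integral sign gives
$$\frac{\partial}{\partial a_{l,\alpha}}M^\theta(a,s,t)=-t_l\,M^\theta(a,s+\alpha,t+e_l)\,,$$
where $e_l$ is the $l$-th unit vector. The shift on the right adds a non-negative integer to each $L_k$, so it preserves our hypothesis on $(s,t)$. By analytic continuation the identity holds for all parameters satisfying the hypothesis.

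Suppose that $\sum c_jM^{\theta_j}(a,s,t)=0$ identically in $a$. Write $\alpha\in A$ as $\alpha_1+\ldots+\alpha_p$ with $\alpha_l\in A_l$, and differentiate once with respect to each $a_{l,\alpha_l}$. Since no $t_l$ is zero, we find that the relation, with the same constants $c_j$, holds at the parameter $(s+\alpha,t+\mathbf 1)$, where $\mathbf 1=(1,\ldots,1)$. This step can be repeated indefinitely.

Performing the step once for every $\alpha\in A$ increases each $t_l$ and each $L_k$ by at least one, because $A$ is not contained in a facet. After finitely many steps we thus reach a parameter $(s',t')$ in the domain of absolute convergence, and all further steps stay in this domain. Each of them multiplies the integrand by one of the functions $z^\alpha/f$. Hence the finite measure which equals
$$c_j\,z^{s'}f_1^{-t'_1}\cdots f_p^{-t'_p}\,dx$$
on $\Arg^{-1}(\theta_j)$ annihilates all polynomials in these functions. By Theorem~\ref{orthant} the measure is zero, so every $c_j$ is zero.
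\end{proof}

The polar hyperplanes do have to be excluded, even if one divides by the gamma factors. For $f=a_0+a_1z+a_2z^2$, the entire function $M^\theta(s)/\bigl(\Gamma(s)\Gamma(2-s)\bigr)$ takes the value $1/a_0$ at $s=0$ for every admissible direction $\theta$. On the other hand, Theorem~\ref{hyper} allows $f$ to lie on the discriminant, and it covers the lattice points inside the Newton polytope, where the parameter is resonant with respect to every facet.

\smallskip
\noindent{\bf Remark.}\ Let $p=1$. The rank of the $A$-hypergeometric system equals $n!\,\mathrm{Vol}(\Delta_f)$ for generic parameters, and for all parameters if the toric ring of $A$ is Cohen--Macaulay, see \cite{SST}. Theorem~\ref{hyper} therefore contains the bound $n!\,\mathrm{Vol}(\Delta_f)$ for the number of components of the coamoeba complement, counted modulo $2\pi\Z^n$. This bound is often referred to as Passare's conjecture. It is stated in \cite{Ni}, and a proof for $n=2$ is given in \cite{FJ}. When the bound is attained, the integrals (\ref{em}) form a basis of solutions at every parameter allowed in Theorem~\ref{hyper} for which the rank has its generic value.

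\smallskip
We end with the corresponding statement for amoebas. The Laurent coefficient $c^x(s)$ in (\ref{two}) depends only on the component $E$ containing $x$, and we write it as $c^E(a,s)$. It too is an $A$-hypergeometric function of $a$. It may vanish identically, since the Laurent series belonging to an unbounded component is supported in a translated cone. There are no other relations.

\begin{pro}
For each $s\in\Z^n$, those germs $a\mapsto c^E(a,s)$ that are not identically zero are linearly independent.
\end{pro}

\begin{proof}
Let $X$ be the union of the toric cycles. Up to non-zero factors, the derivatives of $c^E(a,s)$ with respect to $a$ are the integrals
$$I_E(h)=\int_{T_E}h\,\frac{z^s}{f}\frac{dz}{z}\,,$$
with $h$ running through the monomials in the $r_\alpha$. A relation $\sum\lambda_E\,c^E(a,s)=0$ thus gives $\sum\lambda_EI_E(h)=0$ for all $h\in\B(X)$. By (\ref{idem}) we may replace $h$ by $e_Eh$, and we obtain $\lambda_EI_E(h)=0$ for each $E$ and all $h$. So either $\lambda_E=0$, or the whole Taylor series of $c^E(a,s)$ vanishes.
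\end{proof}

\end{document}
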